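\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pr}[theo]{Property}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pa{\mathcal P}
\def\Fa{\mathcal F}
\def\Ea{\mathcal E}
\def\Sa{\mathcal S}
\def\e{\epsilon}
\def\tr{{\rm tr}}
\def\dist{{\rm dist}}
\def\prf{\noindent{\bf Proof. }}
\def\xx{\hfill$\blacksquare$\medskip}

\title{Uniqueness and coexistence in matrix models with $AB$ interaction ;
a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract :} The large $N$ limit of a matrix model with $AB$
interaction on a finite graph is governed by a variational problem for the
spectral measures. Its solution is known to be unique on paths and cycles. The
question was left open for the Potts model and for induced QCD, and we answer it.
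Given the potentials at the leaves, uniqueness holds for all potentials at the
other vertices if and only if the graph is a path, a cycle, or a star with three
quartic leaves. In every other case a first order phase transition occurs. The
exceptional case gives the almost sure convergence, at all ferromagnetic
couplings, of the closed chain of three matrices with quartic potentials. For
induced QCD in any dimension $D\ge2$ we exhibit a quartic potential for which the
spectral measures have no deterministic limit. The main tool is a sharp concavity
inequality for the free energy of a matrix in an external field.

\medskip
\noindent{\it Mathematics Subject Classification :} 60B20, 60F10, 82B26, 31A15.

\section{Introduction}

Integrals over several large matrices are partition functions of spin systems on
random surfaces and of lattice field theories. Few of them can be evaluated to
leading order at all values of the couplings. The main family for which this is
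possible has an $AB$ interaction along the edges of a finite connected simple
graph $G$. Each vertex $v$ carries a real polynomial $P_v$ and an $N\times N$
matrix $A_v$, which is real symmetric ($\beta=1$) or Hermitian ($\beta=2$). The
Gibbs measure is
\begin{equation}\label{gibbs}
\frac1{Z_N}\prod_{u\sim v}\Big(\int e^{\frac{\beta N}2\tr(A_uUA_vU^*)}dm_N^\beta(U)\Big)
\prod_v e^{-\frac{\beta N}2\tr P_v(A_v)}dA_v ,
\end{equation}
where the first product runs over the edges and $m_N^\beta$ is the Haar measure
of the orthogonal or unitary group. We call the potentials {\it admissible} if
they have even positive degrees and positive leading coefficients, and if no two
quadratic ones are adjacent.

When $G$ is a tree, the matrices $U$ can be removed without changing the law of
the eigenvalues. An edge then gives the Ising model on random graphs, a path the
chain model, and a star with $q-1$ leaves the $q$-Potts model, numbered as in
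\cite{G}. A discrete torus gives the induced QCD of V. Kazakov and A. Migdal
\cite{KM}.

M. Mehta \cite{Meh} treated the Ising model by orthogonal polynomials, and the
chain followed in \cite{CMM}. The Potts model was studied in physics by
V. Kazakov \cite{Kaz}, P. Zinn-Justin \cite{ZJ}, and B. Eynard and G. Bonnet
\cite{EB}. Phase transitions of induced QCD were discussed in \cite{KhM}.
A. Matytsin \cite{Mat} computed the limit $I(\mu,\nu)$ of the edge factors, and
this was made rigorous in \cite{GZ,G}. It follows, as in A. Guionnet's article
\cite{G}, that the spectral measures concentrate near the maximizers of
\begin{equation}\label{F}
\Fa\big((\mu_v)_v\big)=\sum_v\big(\Sigma(\mu_v)-\mu_v(P_v)\big)
+\sum_{u\sim v}I(\mu_u,\mu_v),\qquad
\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)d\mu(y).
\end{equation}
One knows their limit when this maximizer is unique. It is shown in \cite{G} that
$I(\mu,\nu)+\frac12\Sigma(\mu)+\frac12\Sigma(\nu)$ is strictly concave. Each edge
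thus uses up one half of the concavity of $\Sigma$ at each of its ends, and
uniqueness follows when no vertex has more than two neighbours. For the Potts
model with $q>3$, and for induced QCD with $D>1$, uniqueness is left as an open
question in \cite[Theorem 3.5]{G}. Later works give finer information on two
matrices \cite{DKM} and on spherical integrals \cite{BGH}, or treat certain low
temperature regimes \cite{GMS}. To our knowledge the question has remained open.

The answer depends on the potentials at the leaves only through their degrees.

\begin{theo}\label{main}
Let $G$ have at least three vertices. At each leaf $u$ fix a polynomial $P_u$ of
even degree at least $4$ with positive leading coefficient, and put
$d_u=\deg P_u-1$. Put $d_u=\infty$ at the other vertices, which we call inner.
Consider the condition
\begin{equation}\label{ade}
\sum_{u:\,u\sim v}\Big(1-\frac1{d_u}\Big)\le2\qquad\hbox{for every vertex }v .
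\end{equation}

1) If (\ref{ade}) holds, then $\Fa$ has a unique maximizer for every admissible
choice of the inner potentials. The spectral measures converge to it almost
surely, for $\beta=1$ and $\beta=2$.

2) If (\ref{ade}) fails, there are inner potentials, of even degree at least $4$,
for which $\Fa$ has several maximizers. The limiting free energy is not
differentiable in the coefficients of the potentials at that point.
\end{theo}

Each term in (\ref{ade}) is at least $2/3$. Hence (\ref{ade}) holds exactly for
paths, for cycles, and for the star with three quartic leaves. For the $q$-Potts
model, uniqueness therefore extends to $q=4$ with quartic leaves. It fails, for a
suitable central potential, as soon as one of the three leaves has a higher
degree, and for all $q\ge5$. The exceptional case contains the usual three-state
Potts model, where the matrices interact along a triangle (Theorem \ref{complete}).
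For induced QCD, which has the same potential at all sites, we give an explicit
counterexample (Theorem \ref{qcd}).

On a star, (\ref{ade}) says that the diagram with legs of lengths $d_u-1$ is a
finite or affine Dynkin diagram. The exceptional case is $\hat E_6$. Such diagrams
are familiar from the matrix models of I. Kostov \cite{Kos}, where the Cartan
matrix appears explicitly in the interaction of the eigenvalues. Here no such
formula is available, and we prove instead that a leaf with potential of degree
$d+1$ uses up only the fraction $\frac12(1-\frac1d)$ of the concavity of $\Sigma$
(Theorem \ref{concave}).

The proof starts from the determinantal form of the generalized Kontsevich
integral \cite{KMMMZ}. The functions involved satisfy a recurrence of length $d$,
as in \cite{BEH}, and so give rise to matrices of displacement rank $d$ in the
sense of \cite{KKM}. It is known that such matrices have rapidly decaying singular
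values \cite{BT}. We need a sharp bound on their determinant, which we get by
splitting the points into $d$ logarithmic gases. Since the exceptional case is an
equality in (\ref{ade}), this gives concavity but not yet uniqueness. We conclude
with loop equations of the type used in \cite{GN}.

Let us say what is not proved. The existence of the limiting free energy for a
general polynomial interaction (see \cite{GMS}) is not addressed. In Theorem
\ref{main}.2) we do not control the degrees of the inner potentials. For the
triangle we do not treat potentials of degree larger than four.

Section \ref{ext} contains the concavity inequality and section \ref{appl} its
applications. Three technical proofs are postponed to the appendix.

Throughout, $\Pa(K)$ is the set of probability measures on $K$, $\Pa_2$ the set of
those on $\R$ with finite second moment, and $\dist_p$ the Wasserstein distance.
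For $a\in\R^N$ we write $\mu_a=N^{-1}\sum\delta_{a_i}$ and
$\Delta(a)=\prod_{i<j}|a_i-a_j|$. The Hilbert transform is
$Hf(x)=PV\int f(y)(x-y)^{-1}dy$. Let $\sigma$ be a difference of two compactly
supported measures on $\mathbb C$ with equal masses and finite logarithmic
energies. We set
\begin{equation}\label{energy}
\Ea(\sigma)=-\iint\log|x-y|\,d\sigma(x)d\sigma(y)
=\int_0^\infty\Big(\iint e^{-t|x-y|^2}d\sigma(x)d\sigma(y)\Big)\frac{dt}{2t}.
\end{equation}
The last expression shows that $\Ea$ is a positive definite quadratic form. By
Fatou's lemma it is lower semicontinuous for weak convergence.

\section{Study of the free energy of a matrix in an external field}\label{ext}

We first recall what we need about spherical integrals. Identifying $a,b\in\R^N$
with diagonal matrices, put
$$I_N^\beta(a,b)=\frac2{\beta N^2}\log\int e^{\frac{\beta N}2\tr(aUbU^*)}dm_N^\beta(U).$$
H\"older's inequality gives, for conjugate exponents $p,p'$,
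\begin{equation}\label{holder}
|I_N^\beta(a,b)-I_N^\beta(a',b)|\le\dist_p(\mu_a,\mu_{a'})\,\mu_b(|x|^{p'})^{1/p'}.
\end{equation}

\begin{pr}\label{known}
1) {\rm\cite{GZ}} If $a,b$ stay bounded, $\mu_a\to\mu$ and $\mu_b\to\nu$, then
$I^\beta_N(a,b)$ has a limit $I(\mu,\nu)$, which does not depend on $\beta$.

2) {\rm\cite[Properties 2.2 and 2.5]{G}} For compactly supported $\mu,\nu$ with
finite entropy $\Sigma$, the function
$$J(\mu,\nu)=I(\mu,\nu)+\tfrac12\Sigma(\mu)+\tfrac12\Sigma(\nu)$$
equals a constant plus $\frac12\mu(x^2)+\frac12\nu(x^2)$ minus the minimum of
$\frac12\int_0^1\!\int(m^2/\rho+\frac{\pi^2}3\rho^3)\,dxdt$ over the weakly
continuous solutions of $\partial_t\rho+\partial_xm=0$ joining $\mu$ to $\nu$. The
minimum is attained and the action is strictly convex. Hence $J$ is strictly
concave.

3) {\rm\cite{IZ}} For increasing $a$ and $b$,
$$e^{N^2I_N^2(a,b)}=\kappa_N\frac{\det(e^{Na_ib_j})}{\Delta(a)\Delta(b)},
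\qquad N^{-2}\log\kappa_N\to-\tfrac34 .$$
\end{pr}
By (\ref{holder}), $I$ extends to a $\dist_2$-continuous function on
$\Pa_2\times\Pa_2$, and 1) holds whenever the measures converge for $\dist_2$.

If $a$ stays bounded and $\mu_a\to\mu$, then
$\limsup N^{-2}\log\Delta(a)\le\frac12\Sigma(\mu)$. When $\Sigma(\mu)$ is finite,
an independent sample of $\mu$ almost surely achieves this limit, by the law of
large numbers for $U$-statistics. Let $T(\mu,\nu)$ be the integral of $xy$ under
the monotone coupling of $\mu$ and $\nu$. Bounding the determinant in 3) by $N!$
times its diagonal term, we get for compactly supported measures with finite entropy
\begin{equation}\label{Iup}
I(\mu,\nu)\le T(\mu,\nu)-\tfrac12\Sigma(\mu)-\tfrac12\Sigma(\nu)-\tfrac34 .
\end{equation}
If $\mu,\nu$ are uniform on intervals of lengths $\ell,\ell'$, take $a$ and $b$
equally spaced. The determinant is then a Vandermonde determinant, and
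\begin{equation}\label{Iunif}
I(\mu,\nu)=T(\mu,\nu)-\tfrac12\log(\ell\ell')+\tfrac34
+\int_0^1(1-t)\log(1-e^{-\ell\ell't})\,dt .
\end{equation}

Let now $V$ be a polynomial of even degree $d+1\ge4$ with positive leading
coefficient. We define
$$W_N(a)=\frac1{N^2}\log\int_{\R^N}e^{N^2I_N^2(a,b)}\Delta(b)^2e^{-N\sum V(b_j)}db,
\qquad
W_V(\mu)=\sup_\nu\{I(\mu,\nu)+\Sigma(\nu)-\nu(V)\}.$$
Up to a constant depending only on $N$, $W_N(a)$ is
$N^{-2}\log\int e^{N\tr(aB-V(B))}dB$, the integral being over Hermitian matrices.
In particular $W_N$ is convex and symmetric. By Laplace's method (\cite{BAG} and
\cite[section 3.1]{G}), $W_N(a)\to W_V(\mu)$ if $a$ stays bounded and
$\mu_a\to\mu$. By (\ref{holder}), $W_V$ is continuous on $\Pa_2$. For compactly
supported $\mu$, the supremum may be restricted to compactly supported $\nu$ (see
section \ref{appA}).

The main result of this section is the following.

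\begin{theo}\label{concave}
The function
$$\mu\longmapsto W_V(\mu)+\frac12\Big(1-\frac1d\Big)\Sigma(\mu)$$
is concave on compactly supported probability measures. For every $V$ of degree
$d+1$, this becomes false if the coefficient of $\Sigma$ is decreased.
\end{theo}

\subsection{Determinants of low displacement rank}

\begin{lem}\label{cauchy}
Let $0<\varrho\le1\le D$. Let $X,Z$ be disjoint subsets of $2\varrho\mathbb Z$
with $n$ elements each, whose union has diameter at most $D$. Let
$(M(x,z))_{x\in X,z\in Z}$ be a matrix with entries bounded by $1$, such that the
matrix $((x-z)M(x,z))$ has rank at most $d$. Then
$$\log|\det M|\le-\frac1{2d}\,\Ea\Big(\sum_{x\in X}\omega_x-\sum_{z\in Z}\omega_z\Big)
+n\log\frac{d^2D}\varrho ,$$
where $\omega_p$ is the uniform law on the circle of centre $p$ and radius $\varrho$.
\end{lem}
\prf In the matrix $((x-z)M(x,z))$, choose a square submatrix whose size is the
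rank and whose determinant has maximal modulus, as in \cite{GT}. By Cramer's rule,
every column is a combination of the chosen columns with coefficients bounded by
$1$. Thus
$$M(x,z)=\sum_{c=1}^d\frac{u_c(x)v_c(z)}{x-z},\qquad|u_c|\le D,\quad|v_c|\le1 .$$
Expand the determinant of this sum of $d$ matrices. We get one term for each pair
of ordered partitions $(X_c)_{c\le d}$ of $X$ and $(Z_c)_{c\le d}$ of $Z$ with
$|X_c|=|Z_c|$. There are at most $d^{2n}$ terms. By Cauchy's formula, each is
bounded by $D^n\prod_cC_c$, with
$$C_c=\frac{\Delta(X_c)\Delta(Z_c)}{\prod_{x\in X_c,\,z\in Z_c}|x-z|}.$$
Put $\sigma_c=\sum_{X_c}\omega_x-\sum_{Z_c}\omega_z$. The discs bounded by our
circles have disjoint interiors, so the mean value property gives
$$\log C_c=-\tfrac12\Ea(\sigma_c)+|X_c|\log(1/\varrho).$$
Since $\Ea$ is a positive quadratic form,
$\sum_c\Ea(\sigma_c)\ge d^{-1}\Ea(\sum_c\sigma_c)$. The lemma follows.\xx

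\subsection{Proof of the concavity}

Fix $K=[-R,R]$ and put $\widetilde W=W_V+\frac12\Sigma$ on $\Pa(K)$. This function
is upper semicontinuous. It is concave by Property \ref{known}.2), because
$\widetilde W(\mu)=\sup_\nu\{J(\mu,\nu)+\frac12\Sigma(\nu)-\nu(V)\}$.

\begin{pr}\label{growth}
For every continuous $\phi:\R\to\R$ there is $\mu_\phi\in\Pa(K)$ with finite
entropy such that, for all $\mu\in\Pa(K)$ with finite entropy,
$$\widetilde W(\mu)-\mu(\phi)+\frac1{2d}\Ea(\mu-\mu_\phi)
\le\widetilde W(\mu_\phi)-\mu_\phi(\phi).$$
\end{pr}
\prf Let $\psi_j(x)=\int y^je^{N(xy-V(y))}dy$, and let $\Sa_n$ be the span of
$\psi_0,\dots,\psi_{n-1}$. By Property \ref{known}.3) and Andr\'eief's identity,
\begin{equation}\label{det}
D_N(a):=|\det(\psi_{j-1}(a_i))|\prod_ie^{-N\phi(a_i)}
=\frac{\Delta(a)}{N!\,\kappa_N}\,e^{N^2(W_N(a)-\mu_a(\phi))}.
\end{equation}
An integration by parts gives
$x\psi_j(x)=\int y^jV'(y)e^{N(xy-V(y))}dy-\frac jN\psi_{j-1}(x)$. Therefore
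\begin{equation}\label{module}
x\,\Sa_N\subset\Sa_{N+d}.
\end{equation}

Let $L_N=N^{-2}\mathbb Z\cap[-R-\frac3N,R+\frac3N]$, and let $Z$ maximize $D_N$
among the subsets of $L_N$ with $N$ elements. By (\ref{det}), $D_N(Z)>0$. So for
each $z\in Z$ there is $\ell_z\in\Sa_N$ equal to $1$ at $z$ and to $0$ at the other
points of $Z$. Set
$$M(x,z)=\ell_z(x)e^{-N(\phi(x)-\phi(z))}.$$
For every subset $X$ of $L_N$ with $N$ elements,
$$\frac{D_N(X)}{D_N(Z)}=|\det(M(x,z))_{x\in X,\,z\in Z}|
=|\det(M(x,z))_{x\in X\setminus Z,\,z\in Z\setminus X}| .$$
When $X$ and $Z$ differ by one point, this and the maximality of $Z$ show that
$|M(x,z)|\le1$ for $x\in L_N\setminus Z$. By (\ref{module}), the functions
$x\mapsto(x-z)\ell_z(x)$ belong to $\Sa_{N+d}$, and they vanish on $Z$. Evaluation
on $Z$ maps $\Sa_{N+d}$ onto $\R^N$, so its kernel has dimension at most $d$. Hence
$((x-z)M(x,z))$ has rank at most $d$. Lemma \ref{cauchy} with
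$\varrho=\frac12N^{-2}$ yields
\begin{equation}\label{exchange}
\frac1{N^2}\log\frac{D_N(X)}{D_N(Z)}\le
-\frac1{2d}\Ea\big((\mu_X-\mu_Z)*\omega_0\big)+O\Big(\frac{\log N}N\Big).
\end{equation}

Pass to a subsequence along which $\mu_Z$ converges, and call its limit
$\mu_\phi\in\Pa(K)$. Given $\mu$, let $x_1<\dots<x_N$ be an ordered independent
sample of $\mu$, and take for $X$ the points
$N^{-2}(\lfloor N^2x_i\rfloor+2i)$. They lie in $L_N$, and their mutual distances
exceed those of the $x_i$. Thus, almost surely, $\mu_X\to\mu$ and
$N^{-2}\log\Delta(X)\to\frac12\Sigma(\mu)$. Insert (\ref{det}) in
(\ref{exchange}) and let $N$ go to infinity. Dropping the energy first shows that
$\Sigma(\mu_\phi)$ is finite. The lower semicontinuity of $\Ea$ then gives the
stated inequality.\xx

Let $\mu_0,\mu_1\in\Pa(K)$ have finite entropy, and put
$\mu_s=(1-s)\mu_0+s\mu_1$. As $\widetilde W$ is concave and upper semicontinuous,
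for each $\e>0$ there is a continuous $\phi$ with
$\widetilde W(\mu_s)-\mu_s(\phi)\ge\max_\mu\{\widetilde W(\mu)-\mu(\phi)\}-\e$.
Apply Property \ref{growth} to $\mu_0$ and $\mu_1$, and average, using
$$(1-s)\Ea(\mu_0-\mu_\phi)+s\Ea(\mu_1-\mu_\phi)\ge s(1-s)\Ea(\mu_1-\mu_0).$$
Letting $\e$ go to zero, we find
$$\widetilde W(\mu_s)\ge(1-s)\widetilde W(\mu_0)+s\widetilde W(\mu_1)
+\frac{s(1-s)}{2d}\Ea(\mu_1-\mu_0).$$
Since $\Sigma(\mu_s)=(1-s)\Sigma(\mu_0)+s\Sigma(\mu_1)+s(1-s)\Ea(\mu_1-\mu_0)$,
this is the concavity of $\widetilde W-\frac1{2d}\Sigma$. The first assertion of
Theorem \ref{concave} is proved.

\subsection{Spectra living on two scales}

Let $L$ be a fixed large number and let $t\to\infty$. Denote by
$\lambda_0,\lambda_1,\lambda_*$ the uniform laws on $[L,L+1]$, $[L+2,L+3]$ and
$[2t,3t]$. Put $\bar\lambda_1=\frac12(\lambda_0+\lambda_1)$ and
$\bar\lambda_*=\frac12(\lambda_0+\lambda_*)$.

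\begin{lem}\label{scales}
If $L$ is large enough, depending on $V$, then
\begin{align}
\Sigma(\bar\lambda_*)-\tfrac12\Sigma(\lambda_0)-\tfrac12\Sigma(\lambda_*)
&=\tfrac14\log t+O(1),\label{s1}\\
I(\bar\lambda_1,\bar\lambda_*)-\tfrac12I(\lambda_0,\lambda_0)-\tfrac12I(\lambda_1,\lambda_*)
&\le-\tfrac18\log t+O(1),\label{s2}\\
W_V(\bar\lambda_*)-\tfrac12W_V(\lambda_0)-\tfrac12W_V(\lambda_*)
&\le-\tfrac18\big(1-\tfrac1d\big)\log t+O(1).\label{s3}
\end{align}
\end{lem}
The second assertion of Theorem \ref{concave} follows from (\ref{s1}) and (\ref{s3}).

\medskip
\prf We have $\Sigma(\lambda_*)=\log t+O(1)$ and
$\Sigma(\bar\lambda_*)=\frac34\log t+O(1)$, which is (\ref{s1}). For (\ref{s2}),
use (\ref{Iup}) for the first term and (\ref{Iunif}) for the others. The terms $T$
cancel, since the monotone coupling matches $\lambda_0$ with $\lambda_0$ and
$\lambda_1$ with $\lambda_*$.

To prove (\ref{s3}), write $V(b)-V(y)-V'(y)(b-y)=(b-y)^2q(b,y)$. The polynomial
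$q$ has degree $d-1$. Its top homogeneous part is positive outside the origin,
because $d+1$ is even. So for all large $y$ and all real $b$,
$$c\,y^{d-1}\le q(b,y)\le C(|b|+y)^{d-1}.$$
For $x\ge L$ let $y(x)\asymp x^{1/d}$ be the largest solution of $V'(y)=x$, and
put $V^*(x)=xy(x)-V(y(x))$. Let $a\in[L,\infty)^N$ and
$Y={\rm diag}(y_j)$ with $y_j=y(a_j)$. If $B$ has eigenvalues $b_i$ and
orthonormal eigenvectors $\xi_i$, then
$$\tr(aB-V(B))=\sum_jV^*(a_j)-\sum_{i,j}|\xi_i(j)|^2(b_i-y_j)^2q(b_i,y_j).$$
Moreover $\sum_i|\xi_i(j)|^2(b_i-y_j)^2=\sum_k|(B-Y)_{kj}|^2$. The lower bound on
$q$ therefore dominates the integral over $B$ by a Gaussian one, and gives
$$W_V(\bar\lambda_*)\le\bar\lambda_*(V^*)
-\frac12\iint\log\big(y(x)^{d-1}+y(x')^{d-1}\big)d\bar\lambda_*d\bar\lambda_*+O(1).$$
The right hand side is $\bar\lambda_*(V^*)-\frac38(1-\frac1d)\log t+O(1)$.

For $a\in[2t,3t]^N$, restrict the integral to the operator norm ball
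$\|B-Y\|\le t^{-(1-1/d)/2}$. On this ball the double sum above is at most $CN$, by
the upper bound on $q$. The volume of the ball then gives
$W_V(\lambda_*)\ge\lambda_*(V^*)-\frac12(1-\frac1d)\log t-O(1)$. As
$W_V(\lambda_0)-\lambda_0(V^*)$ does not depend on $t$, (\ref{s3}) follows.\xx

\subsection{A priori properties of the diagonal entries}

Let $\E_a$ denote expectation for the law on Hermitian matrices with density
proportional to $e^{N\tr(aB-V(B))}$. Put $\varphi_{k,i}(a)=\E_a[(B^k)_{ii}]$ and
write $V'(y)=\sum_kc_ky^k$. The next lemma is proved in section \ref{appB}.

\begin{lem}\label{diag}
Let $K=[-R,R]$.

1) For each $k$, the $\varphi_{k,i}$ are bounded on $K^N$, uniformly in $i$ and $N$.

2) $\partial_iW_N=\varphi_{1,i}/N$ and
$(\varphi_{1,i}-\varphi_{1,j})(a_i-a_j)\ge0$. In particular $W_V$ is Lipschitz on
$\Pa(K)$ for $\dist_1$.

3) $\sum_kc_k\varphi_{k,i}=a_i$ and, when the $a_j$ are distinct,
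\begin{equation}\label{rec}
\varphi_{k+1,i}=\varphi_{1,i}\varphi_{k,i}+\frac1N\partial_i\varphi_{k,i}
+\frac1N\sum_{j\ne i}\frac{\varphi_{k,i}-\varphi_{k,j}}{a_i-a_j}.
\end{equation}
\end{lem}

\section{Applications to matrix integrals}\label{appl}

Besides Theorem \ref{main}, we prove in this section results on two models.

\begin{itemize}
\item The Potts model on the complete graph with $n$ vertices, without link
variables, has density proportional to
\begin{equation}\label{potts}
\exp\Big\{\frac{\beta N}2\tr\Big(\sum_{i<j}J_{ij}A_iA_j-\sum_{i=1}^nV_i(A_i)\Big)\Big\}.
\end{equation}
Suppose that $J_{ij}=\gamma_i\gamma_j$ with real $\gamma_i\neq0$. A Gaussian
integration shows that the matrices $\gamma_iA_i$ are the leaves of a star, with
potentials $V_i(y/\gamma_i)+y^2/2$ and central potential $x^2/2$. By the
functional of (\ref{potts}) we mean the functional $\Fa$ of this star.

\item Induced QCD is the model (\ref{gibbs}) on a $D$-dimensional discrete torus
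with the same potential at all sites. The graph is $2D$-regular.
\end{itemize}

\begin{theo}\label{complete}
1) Let $n=3$ and $J_{12}J_{13}J_{23}>0$. For all quartic polynomials $V_i$ with
positive leading coefficients, the spectral measures under (\ref{potts}) converge
almost surely to deterministic, compactly supported limits.

2) Let $n\ge4$ and $J_{ij}=1$. There are polynomials $V_i$, of even degree at least
$4$ and with positive leading coefficients, for which the functional of
(\ref{potts}) has several maximizers.
\end{theo}
In 1) the limit inherits every symmetry of the model. For instance it is even when
the $V_i$ are even, however deep their wells are.

\begin{theo}\label{qcd}
Let $G$ be $k$-regular with $k\ge3$, and give every vertex the potential
$$P(x)=\frac k2x^2+\frac{2k+1}{t^2}(x^2-t^2)^2 .$$
If $t$ is large enough, no component of a maximizer of $\Fa$ is symmetric under
$x\mapsto-x$. Hence $\Fa$ has several maximizers, and no spectral measure
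converges in probability to a deterministic limit.
\end{theo}

We use the following standard facts, whose proof is recalled in section \ref{appA}.

\begin{pr}\label{ldp}
For admissible potentials, $\Fa$ is upper semicontinuous with compact upper level
sets. Its maximizers are compactly supported and have finite entropy. The spectral
measures lie in any given neighbourhood of the set of maximizers with probability
at least $1-e^{-cN^2}$, for large $N$.
\end{pr}
Thus uniqueness of the maximizer implies almost sure convergence.

\subsection{Proof of Theorem \ref{main}.1)}

\subsubsection{Paths and cycles}
This is the argument of \cite{G}. On compactly supported measures with finite
entropy,
$$\Fa=\sum_{u\sim v}J(\mu_u,\mu_v)+\sum_v\Big(1-\frac{\deg v}2\Big)\Sigma(\mu_v)
-\sum_v\mu_v(P_v),$$
which is strictly concave when all degrees are at most two.

\subsubsection{The star with three quartic leaves}
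Let $P$ be the central potential and $V_1,V_2,V_3$ those of the leaves. Given the
central measure $\mu$, each leaf has a unique optimal measure, because
$J(\mu,\cdot)+\frac12\Sigma$ is strictly concave. It therefore suffices to show that
$$F(\mu)=\sum_{l=1}^3\Gamma_l(\mu)-\mu(P),\qquad\Gamma_l=W_{V_l}+\tfrac13\Sigma ,$$
has only one maximizer. Let $\mu_0,\mu_1$ be maximizers, and let the interior of
$K=[-R,R]$ contain their supports. By Theorem \ref{concave} with $d=3$, each
$\Gamma_l$ is concave on $\Pa(K)$. Hence all the $\mu_s=(1-s)\mu_0+s\mu_1$ are
maximizers, and each $\Gamma_l(\mu_s)$ is affine in $s\in[0,1]$. We shall see that
this forces $\mu_0=\mu_1$.

For $f\in C_c^\infty(-R,R)$ we write $f[x,y]=(f(x)-f(y))/(x-y)$, and we denote by
$\mu^\e$ the image of $\mu$ under $x\mapsto x+\e f(x)$. Then
\begin{equation}\label{dSigma}
\Sigma(\mu^\e)=\Sigma(\mu)+\e\iint f[x,y]\,d\mu(x)d\mu(y)+O(\e^2).
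\end{equation}

\medskip\noindent{\it Step 1 : regularity.}
By (\ref{dSigma}), Lemma \ref{diag}.2) and the maximality of $\mu_s$,
$$\Big|\iint f[x,y]\,d\mu_sd\mu_s\Big|\le C\int|f|\,d\mu_s ,$$
with $C$ independent of $f$. Let $g_s(z)=\int(z-x)^{-1}d\mu_s(x)$, and take
$f(x)={\rm Im}\,(z-x)^{-1}$ near the support. We get
$|{\rm Im}\,g_s^2|\le C|{\rm Im}\,g_s|$, so ${\rm Re}\,g_s$ is bounded in the upper
half plane. It is also $O(1/|z|)$ at infinity. By M. Riesz's theorem, $\mu_s$ has a
density $\rho_s$ lying in every $L^p$, $p<\infty$. Moreover $h_s=H\rho_s$ is
bounded, and the double integral in (\ref{dSigma}) equals $2\int fh_s\,d\mu_s$.

\medskip\noindent{\it Step 2 : a common supporting hyperplane.}
Let $\bar\mu=\mu_{1/2}$. The function $U(x)=\int\log|x-y|d\bar\mu(y)$ has derivative
$h_{1/2}$, so it is Lipschitz. We also have
$\Sigma(\nu)\le\Sigma(\bar\mu)+2\int U\,d(\nu-\bar\mu)$. Together with Lemma
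\ref{diag}.2), this gives
$$\Gamma_l(\nu)\le\Gamma_l(\bar\mu)+C\,\dist_1(\nu,\bar\mu),\qquad\nu\in\Pa(K).$$
The left hand side is concave in $\nu$ and the right hand side is convex. Apply
the Hahn--Banach theorem in the space of signed measures of mass zero, with the
Kantorovich norm. It provides a Lipschitz function $\Phi_l$ such that
$\Gamma_l(\nu)\le\Gamma_l(\bar\mu)+\int\Phi_l\,d(\nu-\bar\mu)$. As $\Gamma_l$ is
affine on our segment, equality holds at every $\mu_s$. Hence
\begin{equation}\label{support}
\Gamma_l(\nu)\le\Gamma_l(\mu_s)+\int\Phi_l\,d(\nu-\mu_s),\qquad\nu\in\Pa(K),\ s\in[0,1].
\end{equation}
We put
\begin{equation}\label{phis}
\varphi^l_s=\Phi_l'-\tfrac23h_s .
\end{equation}

\medskip\noindent{\it Step 3 : convergence of the diagonal entries.}
Denote by $\varphi^l_{k,i}$ and $W_N^l$ the objects of section \ref{ext} for $V_l$.
We claim that if $a\in K^N$ and $\mu_a\to\mu_s$, then for every continuous $g$,
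\begin{equation}\label{strong}
\frac1N\sum_i|\varphi^l_{1,i}(a)-g(a_i)|\longrightarrow\int|\varphi_s^l-g|\,d\mu_s .
\end{equation}
Indeed, the $\varphi^l_{1,i}$ are bounded and ordered like the $a_i$, and $\mu_s$
has no atom. By Helly's theorem, any subsequence has a further subsequence along
which the empirical law of $(a_i,\varphi^l_{1,i})$ converges to the law of
$(x,\varphi(x))$ under $\mu_s$, for some bounded nondecreasing $\varphi$. The
convexity of $W_N^l$ gives
$$W_N^l\big((a_i+\e f(a_i))_i\big)\ge W^l_N(a)+\frac\e N\sum_if(a_i)\varphi^l_{1,i}(a).$$
In the limit, and with (\ref{dSigma}),
$$\Gamma_l(\mu_s^\e)\ge\Gamma_l(\mu_s)+\e\int f\,(\varphi+\tfrac23h_s)\,d\mu_s+O(\e^2).$$
Since $\Phi_l$ is Lipschitz and $\mu_s$ is absolutely continuous, (\ref{support})
bounds the left hand side by $\Gamma_l(\mu_s)+\e\int f\Phi_l'\,d\mu_s+o(\e)$. Both
signs of $\e$ are allowed, so $\varphi=\varphi_s^l$ $\mu_s$-almost everywhere.
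This proves (\ref{strong}).

\medskip\noindent{\it Step 4 : loop equations.}
Fix $s\in(0,1)$. The continuous function
$Q(\mu)=\iint e^{-(x-y)^2}d(\mu-\mu_s)(x)\,d(\mu-\mu_s)(y)$ is nonnegative and
vanishes only at $\mu_s$. Let $a\in K^N$ be random, with density proportional to
$$\Delta(a)^2\exp\Big\{N^2\Big(\sum_lW_N^l(a)-\mu_a(P)-Q(\mu_a)\Big)\Big\}.$$
The functions $W_N^l(a)-W_{V_l}(\mu_a)$ tend to zero uniformly on $K^N$, and
$\mu_s$ is the only maximizer of $F-Q$. By Laplace's method, $\mu_a\to\mu_s$ in
probability. The derivative in $a_i$ of the logarithm of the density is
$2\sum_{j\ne i}(a_i-a_j)^{-1}-Nu_i$, where
$$u_i=P'(a_i)-\sum_l\varphi^l_{1,i}+\eta_i .$$
Here $\eta_i$ comes from $Q$; it is bounded, and $\max_i|\eta_i|\to0$ in probability.

We now consider the first leaf and drop its superscript. Multiply (\ref{rec}) by
$f(a_i)$, sum over $i$, and integrate the term $\partial_i\varphi_{k,i}$ by parts.
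We obtain the exact identity
\begin{equation}\label{exact}
\E\,\frac1N\sum_if(a_i)(\varphi_{k+1,i}-\varphi_{1,i}\varphi_{k,i})
=\E\,\frac1N\sum_i\varphi_{k,i}\Big(f(a_i)u_i-\int f[a_i,y]\,d\mu_a(y)\Big).
\end{equation}
By Lemma \ref{diag}.1), along a subsequence the measures
$\E N^{-1}\sum_i\varphi_{k,i}\delta_{a_i}$, $k\le3$, converge to
$\varphi_{k,s}\,\mu_s$ with bounded functions $\varphi_{k,s}$. We have
$\varphi_{0,s}=1$ and $\varphi_{1,s}=\varphi_s^1$.

By (\ref{strong}), each $\varphi^l_{1,i}$ in (\ref{exact}) can be replaced by a
continuous function of $a_i$ close to $\varphi^l_s$ in $L^1(\mu_s)$, at an
arbitrarily small cost. We may therefore pass to the limit. With
$u=P'-\sum_l\varphi_s^l$,
\begin{align*}
\int f\,(\varphi_{k+1,s}-\varphi_{1,s}\varphi_{k,s})\,d\mu_s
&=\int fu\,\varphi_{k,s}\,d\mu_s-\iint f[x,y]\,\varphi_{k,s}(x)\,d\mu_s(x)d\mu_s(y)\\
&=\int f\,\big((u-h_s)\varphi_{k,s}-H(\varphi_{k,s}\rho_s)\big)\,d\mu_s .
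\end{align*}
The case $k=0$ shows that $u=2h_s$ $\mu_s$-almost everywhere. The set
$S=\{\rho_0+\rho_1>0\}$ is the set where $\rho_s>0$. Almost everywhere on it,
\begin{equation}\label{loop}
\varphi_{k+1,s}=(\varphi_{1,s}+h_s)\varphi_{k,s}-H(\varphi_{k,s}\rho_s)\quad(k=1,2),
\qquad\sum_{k=0}^3c_k\varphi_{k,s}(x)=x .
\end{equation}
The last equation is the limit of the first identity in Lemma \ref{diag}.3).

\medskip\noindent{\it Step 5 : conclusion.}
Put $r=\rho_1-\rho_0$ and $h=Hr$. By (\ref{phis}), $\varphi_{1,s}$ is affine in $s$
with slope $-\frac23h$. By (\ref{loop}), $\varphi_{k,s}$ is a polynomial in $s$ of
degree at most $k$, with coefficients in every $L^p(S)$, $p<\infty$. Since
$c_3\ne0$, the coefficient of $s^3$ in $\varphi_{3,s}$ must vanish. Let us compute it.

The function $h-i\pi r$ is the boundary value of the Cauchy transform of $r$. Its
square and its cube belong to the Hardy space $H^2$. This gives the classical
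identities (see \cite{Tri})
\begin{equation}\label{tricomi}
H(2hr)=h^2-\pi^2r^2,\qquad H(3h^2r-\pi^2r^3)=h^3-3\pi^2hr^2 .
\end{equation}
By the first one, the coefficient of $s^2$ in $\varphi_{2,s}$ is
$$w=-\tfrac29h^2+\tfrac23H(hr)=\tfrac19h^2-\tfrac{\pi^2}3r^2 .$$
We have $wr=\frac1{27}(3h^2r-\pi^2r^3)-\frac{8\pi^2}{27}r^3$. By the second
identity, the coefficient of $s^3$ in $\varphi_{3,s}$ is
$$\tfrac13hw-H(wr)=\tfrac{8\pi^2}{27}H(r^3).$$
So $H(r^3)=0$ on $S$, while $r=0$ outside $S$. Thus $r^3H(r^3)=0$ almost
everywhere. The first identity in (\ref{tricomi}), applied to $r^3$ in place of
$r$, now gives $(H(r^3))^2=\pi^2r^6$. Hence $r=0$ on $S$ as well, and
$\mu_0=\mu_1$.\xx

\subsection{Proof of Theorem \ref{main}.2)}

A defect of concavity can always be turned into a phase transition. The following
lemma is proved in section \ref{appC}.

\begin{lem}\label{legendre}
Let $\Psi:\Pa_2^n\to[-\infty,\infty)$ be upper semicontinuous for $\dist_2$ and
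bounded above by $C(1+\sum_i\mu_i(x^2))$. Assume that it is finite when all the
$\mu_i$ have bounded, compactly supported densities. Suppose that two $n$-tuples
$\mu^0,\mu^1$ of uniform laws on intervals satisfy
$$\Psi\big(\tfrac12(\mu^0+\mu^1)\big)<\tfrac12\Psi(\mu^0)+\tfrac12\Psi(\mu^1).$$
Then there are polynomials $P_i$, of even degree at least $4$ and with positive
leading coefficients, such that $\Psi(\mu)-\sum_i\mu_i(P_i)$ has several
maximizers. Its maximum is not differentiable in the coefficients of the $P_i$ at
that point.
\end{lem}

Let (\ref{ade}) fail at $v$, which is then an inner vertex. Maximizing $\Fa$ over
the leaves leaves us with $\Psi-\sum_u\mu_u(P_u)$, the sum running over the inner
vertices, where
$$\Psi=\sum_{u\ \rm inner}\Sigma(\mu_u)+\sum_{u\sim u'\ \rm inner}I(\mu_u,\mu_{u'})
+\sum_{u\ \rm leaf}W_{P_u}(\mu_{\hat u})$$
and $\hat u$ is the neighbour of the leaf $u$. This function has the regularity
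required in Lemma \ref{legendre}. Take $\mu^0_u=\lambda_0$ at all inner vertices,
$\mu^1_v=\lambda_*$, and $\mu^1_u=\lambda_1$ for $u\ne v$. The terms of $\Psi$ which
do not involve $v$ do not depend on $t$. By Lemma \ref{scales},
$$\Psi\big(\tfrac12(\mu^0+\mu^1)\big)-\tfrac12\Psi(\mu^0)-\tfrac12\Psi(\mu^1)
\le\frac18\Big(2-\sum_{u:\,u\sim v}\Big(1-\frac1{d_u}\Big)\Big)\log t+O(1).$$
This is negative for large $t$, and Lemma \ref{legendre} applies. The suprema over
the leaves are attained, so distinct maximizers extend to distinct maximizers of
$\Fa$. The limiting free energy is $\frac\beta2\max\Fa$ up to a normalization
independent of the potentials, and the theorem follows.\xx

\subsection{Potts model on the complete graph}

We prove Theorem \ref{complete}. If $J_{12}J_{13}J_{23}>0$, take
$\gamma_1=(J_{12}J_{13}/J_{23})^{1/2}$ and $\gamma_i=J_{1i}/\gamma_1$ for $i=2,3$.
Then $J_{ij}=\gamma_i\gamma_j$. The associated star has three quartic leaves and
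admissible potentials, so 1) follows from Theorem \ref{main}.1).

For 2), we maximize over the centre instead, and consider
$$\Psi(\nu)=\sum_{i=1}^n\Sigma(\nu_i)
+\sup_\mu\Big\{\Sigma(\mu)-\tfrac12\mu(x^2)+\sum_{i=1}^nI(\mu,\nu_i)\Big\}.$$
Let the $\nu_i$ be compactly supported, and let $B_i$ be independent Hermitian
matrices, uniformly rotated, with bounded spectra converging to $\nu_i$. By
Laplace's method and a Gaussian integration, the supremum equals a constant plus
$$\lim_{N\to\infty}N^{-2}\log\E\,e^{\frac N2\tr(\sum_iB_i)^2}.$$
If $\nu_2,\dots,\nu_n$ live in a fixed interval, the terms $N^{-1}\tr(B_iB_j)$ with
$i,j\ge2$ are bounded. Hence
$$\Psi(\nu)=\sum_i\Sigma(\nu_i)+\tfrac12\nu_1(x^2)+\sum_{j\ge2}I(\nu_1,\nu_j)+O(1),$$
uniformly in $\nu_1$. Take $\nu^0=(\lambda_0,\dots,\lambda_0)$ and
$\nu^1=(\lambda_*,\lambda_1,\dots,\lambda_1)$. By (\ref{s1}) and (\ref{s2}), the
defect of concavity at their midpoint is at most $\frac18(3-n)\log t+O(1)$. Since
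$n\ge4$, Lemma \ref{legendre} applies.\xx

\subsection{Induced QCD model}

We prove Theorem \ref{qcd}. The kernel $e^{N\tr(AB)}$ is positive definite, and so
is its average over conjugations. Therefore
$I(\mu,\nu)\le\frac12I(\mu,\mu)+\frac12I(\nu,\nu)$. It follows that
$\Fa\le\sum_vF(\mu_v)$, with equality on constant tuples, where
$$F(\mu)=\Sigma(\mu)+\frac k2\Lambda(\mu)-\frac{2k+1}{t^2}\mu\big((x^2-t^2)^2\big),
\qquad\Lambda(\mu)=I(\mu,\mu)-\mu(x^2).$$
So every component of a maximizer of $\Fa$ maximizes $F$. Observe that
$$\Lambda(\mu)=\lim N^{-2}\log\int e^{-\frac N2\tr(a-UaU^*)^2}dm_N^2(U)
\qquad\hbox{when }\mu_a\to\mu .$$
In particular $\Lambda$ is invariant under translations. Testing $F$ on the uniform
law on $[t,t+1]$ gives $\max F\ge-C$. Here and below, $C$ is independent of $t\ge1$.

Let now $\mu$ be symmetric and compactly supported, with finite entropy. Put
$\delta=\int(|x|-t)^2d\mu$, so that $\delta\le t^{-2}\mu((x^2-t^2)^2)$. We always have
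$$\log|x-y|\le\big||x|-t\big|+\big||y|-t\big|+1_{xy<0}\log(2t),$$
and therefore $\Sigma(\mu)\le\frac12\log t+\delta+C$.

Let $\hat\mu$ be uniform on $[-t-1,-t]\cup[t,t+1]$. By symmetry,
$\dist_2(\mu,\hat\mu)^2\le2\delta+2$. For diagonal matrices $a,\hat a$,
$$\tr(a-UaU^*)^2\ge\tfrac12\tr(\hat a-U\hat aU^*)^2-4\,\tr(a-\hat a)^2 .$$
Thus $\Lambda(\mu)\le\Lambda(\hat\mu')+4\delta+4$, where $\hat\mu'$ is $\hat\mu$
dilated by $2^{-1/2}$. By (\ref{Iup}),
$\Lambda(\hat\mu')\le-\Sigma(\hat\mu')\le-\frac12\log t+C$. The terms in $\delta$
cancel, and we are left with
$$F(\mu)\le\frac{2-k}4\log t+C .$$
For large $t$, no symmetric measure maximizes $F$.

The reflection of a maximizer of $\Fa$ is thus a different maximizer. Finally, the
Gibbs measure is invariant under $(A_v)\mapsto(-A_v)$. A deterministic limit of a
spectral measure would then be symmetric. By Property \ref{ldp} it would also be a
component of a maximizer, which is impossible.\xx

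\section{Appendix}

\subsection{Proof of Property \ref{ldp}}\label{appA}

Each edge has an end where the potential has degree at least $4$. Consider a set
on which $\sum_v\mu_v(|P_v|)$ is bounded. By (\ref{holder}) with $p=2$ and $p=4/3$,
the edge terms are weakly continuous on this set, and $I_N^\beta$ converges to $I$
uniformly there. Moreover $|I_N^\beta(a,b)|\le(\mu_a(x^2)\mu_b(x^2))^{1/2}$. So for
every $\e>0$ the edge terms are bounded by $\e\sum_v\mu_v(|P_v|)+C_\e$.

The eigenvalues have the law of independent one-matrix models, tilted by these
terms. The large deviation principle of \cite{BAG} and Laplace's method, applied as
in \cite[section 3.1]{G}, give all the assertions except the one on supports.

For the supports, let $(\mu_v)$ be any tuple at which $\Fa$ is finite. If $P_v$ is
quadratic, put $(R_v,n_v)=(R^2,2)$; otherwise put $(R_v,n_v)=(R,4)$. Write $\int^*$
for integration over $\{|x|>R_v\}$, and let $m_v=\int^*|x|^{n_v}d\mu_v$. Define
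$\mu_v'$ by spreading the mass of $\{|x|>R_v\}$ uniformly over $[0,1]$.

For large $R$, the potential term decreases by at least $c\,m_v$, with $c>0$.
The inequality $\log|x-y|\le|x|+|y|$ holds everywhere, and
$\int_0^1\log|x-y|dy$ is bounded below. Hence the entropy decreases by at most
$C\int^*|x|d\mu_v\le Cm_v/R$.

For an edge $uv$, write each matrix as its truncation, of norm at most $R_u$ or
$R_v$, plus a remainder. Expanding the trace shows that $I(\mu_u,\mu_v)$ changes by
at most
$$2R_v\int^*|x|d\mu_u+2R_u\int^*|x|d\mu_v
+4\Big(\int^*x^2d\mu_u\int^*x^2d\mu_v\Big)^{1/2}\le\frac CR(m_u+m_v).$$
Altogether $\Fa(\mu')\ge\Fa(\mu)+(c-C/R)\sum_vm_v$. At a maximizer, all the $m_v$
therefore vanish for large $R$. The same computation, with one compactly supported
measure held fixed, shows that the supremum defining $W_V$ may be restricted to
compactly supported measures.\xx

\subsection{Proof of Lemma \ref{diag}}\label{appB}

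Integrating by parts in the entries of the $i$th row of $B$ gives, for $m\ge0$,
$$\E_a\big[(B^mV'(B))_{ii}-a_i(B^m)_{ii}\big]
=\sum_{l=0}^{m-1}\E_a\big[N^{-1}\tr(B^l)\,(B^{m-1-l})_{ii}\big].$$
The case $m=0$ is the first identity of 3). For odd $m$, the integer $n=m+d$ is
even. Let $M=\max_i\E_a[(B^n)_{ii}]$, which is finite. By the inequalities of
Jensen and H\"older, all the terms above except the leading one are bounded by
$C(1+M^{(n-1)/n})$. Hence $M\le C(1+M^{(n-1)/n})$, with $C$ depending only on $V$,
$R$ and $n$. This proves 1).

The formula for $\partial_iW_N$ is immediate. The monotonicity holds for the
gradient of any symmetric convex function. With 1), this gives 2).

For a general Hermitian source $A$, the map $A\mapsto\E_A[B^k]$ commutes with
unitary conjugations. At $A={\rm diag}(a)$ its value is therefore diagonal, and its
differential multiplies the $(i,j)$ entry, $i\ne j$, by
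$(\varphi_{k,i}-\varphi_{k,j})/(a_i-a_j)$. The differential in a direction $A'$ is
also $N$ times the covariance of $B^k$ and $\tr(A'B)$. Comparing the two,
$$N\,\E_a[(B^k)_{ij}B_{ji}]=\frac{\varphi_{k,i}-\varphi_{k,j}}{a_i-a_j},\qquad
N\big(\E_a[(B^k)_{ii}B_{ii}]-\varphi_{k,i}\varphi_{1,i}\big)=\partial_i\varphi_{k,i}.$$
Summing over $j$ yields (\ref{rec}).\xx

\subsection{Proof of Lemma \ref{legendre}}\label{appC}

Put $\bar\mu=\frac12(\mu^0+\mu^1)$. For $k\ge1$, choose $\delta_k>0$ with
$\delta_k\sum_i\bar\mu_i(x^{2k+2})\le1/k$. Let $m(\mu)$ be the vector of the moments
of orders $1,\dots,2k+1$ of all the $\mu_i$, and define
$$p_k(\theta)=\max_\mu\Big\{\Psi(\mu)-\delta_k\sum_i\mu_i(x^{2k+2})+\theta\cdot m(\mu)\Big\}.$$
For bounded $\theta$, the competitors have bounded moments of order $2k+2$. They
form a relatively compact set for $\dist_2$, on which $m$ is continuous. So the
maximum is attained, $p_k$ is finite and convex, and $m(\mu)$ is a subgradient at
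$\theta$ for every maximizer $\mu$.

Suppose that $p_k$ is not differentiable at some $\theta$. Then two sequences of
points of differentiability converge to $\theta$, with different limiting
gradients. By compactness, the corresponding maximizers have limit points which are
maximizers at $\theta$ with different moments. This is the conclusion of the lemma.
It remains to exclude that all the $p_k$ are everywhere differentiable.

Each $\bar\mu_i$ has a density bounded below on an interval. Small bounded
perturbations of these densities give finitely many tuples with finite $\Psi$, whose
moment vectors contain $m(\bar\mu)$ in the interior of their convex hull. Hence
$p_k(\theta)-\theta\cdot m(\bar\mu)$ tends to infinity with $|\theta|$ and has a
minimum. If $p_k$ is differentiable there, a maximizer $\mu^{(k)}$ at that point
satisfies $m(\mu^{(k)})=m(\bar\mu)$. Comparing it with $\mu^0$ and $\mu^1$ and
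averaging, we get
$$\Psi(\mu^{(k)})\ge\tfrac12\Psi(\mu^0)+\tfrac12\Psi(\mu^1)-\tfrac1k .$$
The moments of $\mu^{(k)}$ agree with those of the compactly supported tuple
$\bar\mu$ up to order $2k+1$. So $\mu^{(k)}\to\bar\mu$ for $\dist_2$. Upper
semicontinuity gives $\Psi(\bar\mu)\ge\frac12\Psi(\mu^0)+\frac12\Psi(\mu^1)$,
contrary to the hypothesis.\xx

\def\refname{BIBLIOGRAPHY}
\end{document}
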